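\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\ov{\overline}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Hyperelliptic linear systems on symplectic manifolds of $K3^{[n]}$ type}
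\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Grady characterized double EPW-sextics as the symplectic $4$-folds, numerically of $K3^{[2]}$ type, on which a polarization of square $2$ embeds the quotient by an anti-symplectic involution. We treat the same problem in every degree and every dimension. Let $H$ be a big and nef divisor on a manifold of $K3^{[n]}$ type. We prove that the map defined by $|H|$ factors through a birational involution in exactly four cases: $H$ has square $2$; $H$ is twice a class of square $2$; $H$ has the numerical type of the polarization of a double EPW cube; or $H$ has degree $1$ or $2$ on an isotropic divisor class. Thus Saint-Donat's list of hyperelliptic systems on $K3$ surfaces acquires just one new item in higher dimensions. We deduce the list of the types of polarization that embed the quotient.
\end{abstract}

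\section{Introduction}

Let $X$ be a manifold of $K3^{[n]}$ type, that is, a K\"ahler deformation of the Hilbert scheme of $n\ge 2$ points on a $K3$ surface. We write $q$ and $(\ ,\ )$ for the Beauville--Bogomolov form. The \emph{divisibility} of a non-zero class $x$ is the positive generator of $(x,H^2(X;\ZZ))$. For a divisor $H$ let $\varphi_H\colon X\dashrightarrow|H|^\vee$ be the associated map. O'Grady \cite{OG} studied the following condition.
\begin{itemize}
\item[(a)] $X$ has an anti-symplectic involution $\iota$, and $\varphi_H$ is the quotient map $X\to X/\iota$ followed by a closed embedding.
\end{itemize}
By Theorem 1.1 of \cite{OG}, a numerical $K3^{[2]}$ with an ample $H$ satisfying $q(H)=2$ and (a) is a double EPW-sextic $(X_A,H_A)$ with $A\in\mathbb{LG}(\wedge^3V)^0$. Conversely, each of these is of $K3^{[2]}$ type and satisfies (a). Every numerical $K3^{[2]}$ is now known to be of $K3^{[2]}$ type \cite{DHMV}, and according to \cite{FWZ} it suffices to assume $b_2=23$. Three restrictions remain: the dimension is $4$, the square is $2$, and the quotient is embedded. We remove all three.

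Call $H$ \emph{hyperelliptic} if there is a birational involution $\iota\ne\mathrm{id}$ of $X$ with $\varphi_H\circ\iota=\varphi_H$. This holds whenever $\varphi_H$ has degree $2$ onto its image. Base points are allowed, and nothing is assumed about the action of $\iota$ on the symplectic form.

\begin{thm}\label{main}
Let $X$ be of $K3^{[n]}$ type, $n\ge2$. A big and nef divisor $H$ on $X$ is hyperelliptic if and only if at least one of the following holds.
\begin{itemize}
\item[(1)] $q(H)=2$.
\item[(2)] $H=2H_0$ with $q(H_0)=2$.
\item[(3)] $n=3$, $q(H)=4$ and $H$ has divisibility $2$.
\item[(4)] There is $F\in\NS(X)$ with $q(F)=0$ and $(H,F)\in\{1,2\}$.
\end{itemize}
\end{thm}

Under O'Grady's hypothesis we obtain the following extension of his theorem.

\begin{thm}\label{maina}
Let $X$ be of $K3^{[n]}$ type, $n\ge 2$, and let $H$ be an ample divisor satisfying (a). Then at least one of the following holds.
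\begin{itemize}
\item[(1)] $n=2$ and $(X,H)$ is a double EPW-sextic $(X_A,H_A)$, $A\in\mathbb{LG}(\wedge^3V)^0$.
\item[(2)] $H=2H_0$ with $q(H_0)=2$.
\item[(3)] $n=3$ and $(X,H)$ is a polarized deformation of a double EPW cube.
\item[(4)] A birational model of $X$ has a Lagrangian fibration, $H$ is twice a principal polarization on the general fiber, and $X/\iota$ is birational to the associated family of Kummer varieties.
\end{itemize}
Each item contains pairs satisfying (a).
\end{thm}

For $K3$ surfaces Theorem~\ref{main}, without Item (3), is due to Saint-Donat \cite{SD}. In higher dimensions the closest earlier results concern particular polarizations. Classes of square $2$ were studied in \cite{OGinv,OG,No}, and Flapan, Macr\`\i, O'Grady and Sacc\`a \cite{FMOS} proved that the ample ones are hyperelliptic. Double EPW cubes were constructed by Iliev, Kapustka, Kapustka and Ranestad \cite{IKKR}. Rie\ss\ \cite{Ri} extended Saint-Donat's description of fixed divisors to our setting, and \cite{Pi} gives sufficient conditions for very ampleness on a general polarized manifold. The main content of Theorem~\ref{main} is the ``only if'' part, which requires no generality of $X$ and no lower bound on $q(H)$.

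To prove it we deform $X$, together with $\iota$, to a moduli space $M(v)$ of stable objects on a $K3$ surface. The class $H$ gives a second moduli space $M(w)$, and $\iota\times\mathrm{id}$ preserves the theta divisor $\Theta\subset M(v)\times M(w)$ of strange duality \cite{OGinv,MO}. Forming extensions gives two fibrations of $\Theta$ in curves, over $M(v+w)$ and $M(v-w)$. The involution must preserve or exchange them, and this determines its action on $H^2(X)$. We use the wall-crossing framework of Bayer and Macr\`\i\ \cite{BM1,BM2}, and we bound dimensions by ranks of $2$-forms, in the manner of Mumford's theorem on zero-cycles.

We do not prove that $\varphi_H$ is birational outside the list of Theorem~\ref{main}: non-birational maps with no covering involution are not excluded. Nor do we decide which individual pairs in Items (2)--(4) satisfy (a).

\section{Deformations of involutions}

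Let $H$ be big and nef on $X$ and put $\Lambda=H^2(X;\ZZ)$. We recall some standard facts. Unless another source is given, they are in Markman's survey \cite{Ma}.

\begin{itemize}
\item[(F1)] $\chi(D)=\binom{q(D)/2+n+1}{n}$, and $h^0(D)=\chi(D)$ if $D$ is big and nef \cite{EGL}. If $D\in \NS(X)$ has divisibility $1$, $q(D)\ge-2$ and $(D,H)>0$, then $h^0(D)\ge\chi(D)$. This follows by semicontinuity: on a general deformation of $(X,D)$ the class $D$ is ample, or defines a Lagrangian fibration \cite{MaL}, or is a prime exceptional divisor.

\item[(F2)] $\Lambda=v^\perp$ in a natural even unimodular Hodge lattice $\wt\Lambda$ of signature $(4,20)$. Here $v$ is a primitive vector of the algebraic part $\wt\Lambda_{alg}$, and $v^2=2n-2$. Parallel transport operators are the orientation preserving isometries which extend to these lattices. If the reflection in a primitive negative class $t$ is a monodromy operator, then $q(t)\in\{-2,2-2n\}$.

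\item[(F3)] The reflections in prime exceptional divisors generate a Weyl group, whose fundamental domain in the positive cone is the closed movable cone. A root remains a root under parallel transport, as long as it is of type $(1,1)$. A Hodge parallel transport operator is induced by a birational map if it carries an interior point of the movable cone to such a point. Birational maps are determined by their action on $H^2$.

Let $G$ be the finite group of Hodge monodromy operators fixing $H$, and let $W=W(X,H)$ be the subgroup generated by the reflections in roots orthogonal to $H$. Then $G=W\rtimes\Bir(X,H)$. If some $a\in\wt\Lambda_{alg}$ orthogonal to $H$ has $(a^2,(a,v))=(-2,0)$, $(0,1)$ or $(0,2)$, then $W\neq1$; see also \cite[Theorem 12.3]{BM2}.

\item[(F4)] Say that two big and nef pairs are \emph{of the same type} if a parallel transport operator matches their divisor classes. The ample pairs of a given type form a connected family. Given a negative class $t\in H^\perp$, there is a pair of the type of $(X,H)$ whose rational N\'eron--Severi group is spanned by $H$ and $t$. For primitive $H$ of divisibility at most $2$, the type is determined by $n$, $q(H)$ and the divisibility \cite{Ap}.
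\end{itemize}

\begin{lmm}\label{deform}
There is a surjective homomorphism $r\colon G\to\Bir(X,H)$ with kernel $W$ and with the following properties.
\begin{itemize}
\item[(1)] $\tau$ and $r(\tau)$ have the same action on $H^{2,0}(X)$, and on all of $\Lambda$ if $W=1$.
\item[(2)] Let $\tau^2=1$ and let $t\in\Def(X,H)$ be a fixed point of $\tau$ close to $0$. Then $H_t$ is big and nef, and $r(\tau)$ deforms to an element of $\Bir(X_t,H_t)$ of the same order. The dimensions of its eigenspaces on $H^0(kH_t)$, $k\ge1$, do not depend on $t$. If $H_t$ is ample, it acts on $\Lambda$ as $\tau$.
\end{itemize}
\end{lmm}

\begin{proof}
Let $\pi\colon X\to\ov X$ be the contraction defined by large multiples of $H$. The divisor $H$ descends to an ample divisor on $\ov X$, and $\Bir(X,H)$ is the group of polarized automorphisms of $\ov X$. By \cite{Na,MaG}, $\pi$ extends to a morphism of universal families which is an isomorphism on general fibers, and the induced map $\pi_*\colon\Def(X)\to\Def(\ov X)$ is the quotient by $W$.

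An element $g\in\Bir(X,H)$ acts on $\Def(\ov X)$ and on its universal family. For general $t$, each $t'$ with $\pi_*t'=g\pi_*t$ gives an isomorphism $X_t\to X_{t'}$. This induces a monodromy operator $\tau$ which fixes $H$ and carries the period of $t$ to that of $t'$. The operator is locally constant in $(t,t')$. Letting $t$ tend to $0$ we get $\tau\in G$ and $\pi_*\tau=g\pi_*$. The operators obtained from $g$ form a coset of $W$. Distinct elements $g$ give distinct cosets, because an isomorphism is determined by its action on $H^2$. As $|G|=|W|\,|\Bir(X,H)|$, these cosets exhaust $G$. Set $r(\tau)=g$.

By construction $\tau$ and $g$ agree on $\pi^*H^2(\ov X)$, which contains $H^{2,0}(X)$. The graphs of the isomorphisms $X_t\to X_{\tau t}$ specialize to the graph of $g$ plus components lying over the singular locus of $\ov X$. If $W=1$ then $\pi$ is small, so these components act as zero on $H^2$. This proves (1). Over the fixed locus of $\tau$, the element $g$ acts on the family of the $\ov X_t$, hence on the vector bundles with fibers $H^0(kH_t)$. This gives (2).
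\end{proof}

Let $\tau_H$ be the isometry of $\Lambda_\QQ$ which fixes $H$ and is $-1$ on $H^\perp$. If it is a monodromy operator, put $\iota_H=r(\tau_H)$. This is an anti-symplectic birational involution. Since $\tau_H$ acts trivially on $\Def(X,H)$, the lemma and (F4) give the following.

\begin{crl}\label{const}
The dimensions of the eigenspaces of $\iota_H$ on $H^0(kH)$ depend only on $k$ and on the type of $(X,H)$.
\end{crl}

\section{The theta divisor}

In this section $H$ is big and nef, $X$ has Picard number $21$, and $W(X,H)=1$.

\begin{dfn}
For $a\in\wt\Lambda_{alg}$ put $i(a)=|(a,v)|$, $j(a)=|(a,H)|$ and $d(a)=i(a)+j(a)-a^2$. We call $a$ \emph{small} if
\[
a\notin\ZZ v+\ZZ H,\qquad i(a)\le v^2,\qquad j(a)\le q(H),\qquad d(a)\le2 .
\]
\end{dfn}

\begin{lmm}\label{small}
If there is a small class, then one of the following holds.
\begin{itemize}
\item[(i)] $(X,H)$ satisfies Item (2) or Item (4) of Theorem~\ref{main}.
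\item[(ii)] There is an isotropic $a\in\wt\Lambda_{alg}$ with $i(a)=j(a)=1$.
\item[(iii)] $H$ has divisibility $2$ and $(n,q(H))$ is $(2,6)$, $(3,4)$ or $(4,2)$.
\end{itemize}
\end{lmm}

\begin{proof}
Let $a$ be small, and let $a'$ be its projection to $\langle v,H\rangle^\perp$. By the Hodge index theorem $a'^2\le0$, with equality only if $a'=0$. We have
\[
d(a)=\frac{i(v^2-i)}{v^2}+\frac{j(q(H)-j)}{q(H)}-a'^2 .
\]
Adding $\pm v$ or $\pm H$ we may assume $i\le v^2/2$ and $j\le q(H)/2$, without changing $d$. Then $d\ge(i+j)/2$, and $d\equiv i+j\pmod 2$. Hence $i+j\in\{0,1,2,4\}$.

If $i+j=0$ then $a^2=-2$, contradicting $W=1$. If $i+j\in\{1,2\}$ then $a^2=0$. In this case $j=0$ contradicts $W=1$, while $i=0$ gives Item (4) and $i=j=1$ gives (ii). If $i+j=4$ then $a^2=2$, $a'=0$, $i\in\{0,v^2/2\}$ and $j\in\{0,q(H)/2\}$. Since $v$ is primitive, either $a=\pm H/2$, which gives Item (2), or $a=(\pm v\pm H)/2$. In the last case $v^2+q(H)=8$ and $H$ has even divisibility. For $n=3$ no class has square $4$ and divisibility $4$, so we get (iii).
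\end{proof}

\begin{thm}\label{key}
Suppose that there is no small class. If an involution $\iota\in\Bir(X,H)$ acts trivially on $|H|$, then $\iota^*=\tau_H$.
\end{thm}

For the rest of the section we assume that there is no small class.

\subsection{Moduli spaces}

The lattice $\wt\Lambda_{alg}$ has signature $(2,20)$ and its discriminant group has at most two generators. Hence it contains a hyperbolic plane \cite{Ni}, and $\wt\Lambda$ is the Mukai lattice of a projective $K3$ surface $S$. No algebraic $(-2)$-class is orthogonal to both $v$ and $H$. By \cite{Br}, for one of the two classes $w=\pm H$ there is a stability condition $\sigma_0$ in the distinguished component with central charge
\[
Z_0(a)=(w,a)+\sqrt{-1}\,(v,a).
\]
Fix a generic $\sigma$ sufficiently close to $\sigma_0$. Stability and phases refer to $\sigma$.

None of $v,w,v+w,v-w$ is twice a class of square $2$, for such a class would be small. Let $c$ be one of these four vectors. The following facts are proved in \cite{BM1,PR1,PR2,Sa}. The moduli space $\ov M(c)$ of semistable objects is a normal irreducible projective symplectic variety of dimension $c^2+2$. Its stable locus $M(c)$ is smooth and simply connected. The complement of $M(c)$ has codimension at least $6$, and is empty if $c$ is primitive. Mukai's map $\theta_c\colon c^\perp\otimes\QQ\to H^2(M(c);\QQ)$ is an isomorphism, and its values extend to $\ov M(c)$.

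Put
\[
M=M(v),\quad M'=M(w),\quad M_\pm=M(v\pm w),\quad N=\dim M\times M'=v^2+w^2+4 .
\]
Then $\dim M_\pm=N-2$. The nef class on $M$ attached to $\sigma_0$ in \cite{BM1} is a non-zero multiple of $\theta_v(w)$. By (F2) and (F3), $X$ is birational to $M$, with $H$ corresponding to the nef one of the classes $\pm\theta_v(w)$. So we may assume $X=M$.

A family of objects on $S$ over a smooth base $T$ defines a holomorphic $2$-form on $T$, namely the component of $\ch_2$ in $H^0(\Omega^2_T)\otimes H^2(\cO_S)$. This form is additive in triangles, compatible with base change, and unchanged by twisting with line bundles from $T$. On the moduli space of stable objects of class $a$ it is Mukai's symplectic form, of rank $a^2+2$; see \cite[Chapter 10]{HL}. Let $\alpha$ and $\beta$ be the forms on $M$ and $M'$. Then $\omega_\pm=\alpha\pm\beta$ are symplectic forms on $M\times M'$. The rank of a form on a subvariety will mean its rank at a general point. On a subvariety of codimension $e$, the forms $\omega_\pm$ have rank at least $N-2e$.

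Take $E\in M$ of phase close to $1/2$ and $F\in M'$ of phase close to $0$. By Serre duality $\Ext^l(F,E)=0$ for $l\ne0,1$. Since $(v,w)=0$, the spaces $\Hom(F,E)$, $\Ext^1(F,E)$ and $\Ext^1(E,F)$ have the same dimension, which we call the \emph{corank} of $(E,F)$. The complex $\cK$ with fibers $R\Hom(F,E)$ is locally given by a square matrix. Let $\Theta\subset M\times M'$ be the zero scheme of its determinant.

Non-zero elements of $\Hom(F,E)$ and of $\Ext^1(E,F)$ define non-split extensions
\begin{equation}\label{ext}
A_1\longrightarrow C\longrightarrow A_2,\qquad
(A_1,A_2)=\begin{cases}(E,F[1])&\text{for the sign }-,\\ (F,E)&\text{for the sign }+.\end{cases}
\end{equation}
The class of $C$ is $v\pm w$, and $A_1$ has smaller phase than $A_2$. Let $B_\pm\subset\Theta$ be the set of pairs for which some such $C$ is not stable. It is closed, because stability is open and the spaces of extensions are projective.

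\subsection{Two fibrations}

\begin{lmm}\label{rank}
The form $\omega_\pm$ has rank at most $N-6$ on every irreducible subvariety of $B_\pm$. In particular $B_\pm$ has codimension at least $3$ in $M\times M'$.
\end{lmm}

\begin{proof}
Let $C$ be a non-stable extension \eqref{ext}. Let $a_1,\dots,a_s$, $s\ge2$, be the classes of the Jordan--H\"older factors of its Harder--Narasimhan factors, with repetitions. Their phases lie between those of $A_1$ and $A_2$, and neither bound is attained. Indeed, if the upper bound were attained, a stable object of that phase would map non-trivially to $C$. It has no non-zero map to $A_1$, so it would map isomorphically to $A_2$ and split \eqref{ext}. The argument for the lower bound is dual.

The numbers $Z_0(a_l)$ are Gaussian integers with sum $Z_0(v\pm w)$. They lie in an arbitrarily small angular neighborhood of the quadrant spanned by $Z_0(v)$ and $Z_0(\pm w)$. Hence they are bounded, and for $\sigma$ close enough to $\sigma_0$ they lie in the closed quadrant. Thus $\sum i(a_l)=v^2$ and $\sum j(a_l)=w^2$. If $a_l$ were in $\ZZ v+\ZZ w$, it would be $v$, $\pm w$ or $v\pm w$. The first two are excluded by their phases, and the third by $s\ge2$. As no class is small, $d(a_l)\ge3$ for all $l$. Therefore
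\begin{equation}\label{count}
\sum_l(a_l^2+2)=v^2+w^2-\sum_l(d(a_l)-2)\le N-6 .
\end{equation}

Let $Z\subset B_\pm$ be irreducible. After a dominant generically finite base change, we have a family of non-stable extensions over $Z$, filtered by families of stable objects. By additivity $\omega_\pm|_Z$ pulls back to the sum of the forms of these families. Its rank is bounded by \eqref{count}.
\end{proof}

\begin{lmm}\label{corank}
Let $Z\subset M\times M'$ be irreducible, with general point of corank $k\ge2$. If $\omega_+$ or $\omega_-$ has rank at least $N-4$ on $Z$, then $k=2$ and $\dim Z=N-4$.
\end{lmm}

\begin{proof}
Fix the sign given by the hypothesis. By Lemma~\ref{rank} we may shrink $Z$ so that it misses $B_\pm$ and has constant corank. Let $\wt Z\to Z$ be the $\PP^{k-1}$-bundle of extensions, and $p\colon\wt Z\to M_\pm$ the classifying map. On a fiber the universal extension is
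\[
A_1\boxtimes\cO(1)\longrightarrow\cC\longrightarrow A_2\boxtimes\cO .
\]
So $p^*\theta_{v\pm w}(y)$ has degree $(y,v)$ on the lines of the fiber, up to sign. This is non-zero for suitable $y$, hence $p$ is finite on the fibers.

Let $D$ be the closure of $p(\wt Z)$. The symplectic form of $M_\pm$ pulls back to $\omega_\pm$. So its restriction to $D$ has rank at least $N-4$, and the images of the fibers are tangent to its kernel. In particular $D\ne M_\pm$, and
\[
(N-4)+(k-1)\le\dim D\le N-3 .
\]
Thus $k=2$, $D$ is a divisor, and the images of the fibers are leaves of a foliation of $D$ by curves. Only one of these curves passes through a general point of $D$. It remains to show that the curve determines the point of $Z$, for then $p$ is generically finite and $\dim Z=N-4$.

Suppose that two fibers have the same image, and let $T$ be a smooth projective curve dominating both compatibly. Stable objects are simple, so the two families on $T$ agree up to a line bundle. We get one family with two presentations
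\[
A_1\boxtimes L_1\to\cC\to A_2\boxtimes L_2,\qquad A'_1\boxtimes L'_1\to\cC\to A'_2\boxtimes L'_2,
\]
where $\deg L_1>\deg L_2$ and $\deg L'_1>\deg L'_2$. Exchanging the presentations if necessary, $\deg L_1>\deg L'_2$. The composites $A_1\to\cC_t\to A_2'$ form a section of $\Hom(A_1,A_2')\otimes L_1^{-1}\otimes L_2'$, so they vanish. Hence $A_1\to\cC_t$ factors through a non-zero map $A_1\to A_1'$. This map is an isomorphism by stability, and then $A_2\cong A_2'$ too.
\end{proof}

Let $\Theta^0\subset\Theta$ be the open set of points of corank $1$ outside $B_+\cup B_-$. The extensions \eqref{ext} define morphisms $p_\pm\colon\Theta^0\to M_\pm$, which pull the symplectic forms back to $\omega_\pm$.

\begin{prp}\label{fib}
\begin{itemize}
\item[(1)] $\Theta$ is an irreducible normal divisor, $\Theta^0$ is smooth, and $\Theta\setminus\Theta^0$ has codimension at least $3$ in $M\times M'$.
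\item[(2)] The morphism $p_\pm$ is smooth, its fibers are tangent to the kernel of $\omega_\pm|_{\Theta^0}$, and its general fiber is an irreducible curve.
\end{itemize}
\end{prp}

\begin{proof}
(1) The codimension statement follows from Lemmas~\ref{rank} and~\ref{corank}. On $\Theta^0$ the form $\omega_-$ has rank at most $N-2$, so $\Theta\neq M\times M'$. By Grothendieck--Riemann--Roch, $\Theta$ is a divisor of class $H+H'$, where $H'=\pm\theta_w(v)\ne0$.

Let $(E,F)\in\Theta^0$, and let $f\colon F\to E$ and $g\colon E\to F[1]$ be non-zero. By Serre duality, the differential of a local equation of $\Theta$ is
\[
(f[1]\circ g,\ \pm\, g\circ f)\in\Ext^1(E,E)\oplus\Ext^1(F,F).
\]
Suppose that it vanishes, and consider the triangle $F\xrightarrow{f}E\xrightarrow{e}C\xrightarrow{h}F[1]$. Since $gf=0$, we can write $g=\wt ge$. Since $f[1]\wt ge=0$, the map $f[1]\wt g$ factors through $h$. But $\Hom(F[1],E[1])$ is spanned by $f[1]$, and $f[1]h=0$. Hence $f[1]\wt g=0$, and so $\wt g=hu$ for an endomorphism $u$ of $C$. As $hue=g\ne0$ and $he=0$, this endomorphism is not a scalar. That contradicts the stability of $C$.

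So $\Theta^0$ is smooth, and the hypersurface $\Theta$ is normal. The fibers of $\Theta\to M'$ are connected because $H$ is big and nef. Hence $\Theta$ is connected, and therefore irreducible.

(2) On a smooth hypersurface $\omega_\pm$ has rank $N-2=\dim M_\pm$ at every point. This gives the first two assertions. For the third, let $\nu\colon V\to\ov M(v\pm w)$ be the normalization in the algebraic closure of $\mathbb C(M_\pm)$ in $\mathbb C(\Theta)$. We must show that $\nu$ is birational. Since $M_\pm$ is smooth and simply connected, it suffices to show that $\nu$ is unramified along every prime divisor $R\subset V$. Note that the symplectic form has rank $N-4$ on $\nu(R)$.

Consider the space of non-split extensions \eqref{ext}, up to scalar, over $\Theta\setminus B_\pm$. Let $\wt\Theta$ be the normalization of the closure of $\Theta^0$ in it. Then $\wt\Theta$ is proper over $\Theta\setminus B_\pm$, and it maps to $M_\pm$ and to $V$.

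We claim that its image contains the generic point of $R$. Take a smooth projective model of $\Theta$ mapping to $V$, to $M\times\ov M(w)$ and to a compactification of $\wt\Theta$. Choose on it a prime divisor $D$ dominating $R$. The form $\omega_\pm$ has rank $N-4$ on $D$. By Lemma~\ref{rank}, the generic point of $D$ does not map to $B_\pm$. Nor does it map to $M\times(\ov M(w)\setminus M')$. Indeed, that set has dimension at most $N-6$ and the class of $\omega_\pm$ extends to $M\times\ov M(w)$, so the integral of $(\omega_\pm\wedge\ov\omega_\pm)^{N/2-2}$ against the square of a K\"ahler class would vanish on $D$. The claim now follows by properness.

Since $R$ is Cartier at its generic point, some prime divisor $D'\subset\wt\Theta$ dominates $R$. It has dimension $N-2$, and $\omega_\pm$ has rank $N-4$ on its image $Z\subset\Theta$. If the general point of $Z$ had corank at least $2$, Lemma~\ref{corank} would give $\dim D'\le N-3$. So the corank is $1$ and $\dim Z=N-2$. By (1), $D'$ meets $\Theta^0$. There $p_\pm$ is smooth, so $\nu$ is unramified along $R$.
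\end{proof}

\subsection{Proof of Theorem~\ref{key}}

Write $\iota^*\alpha=\varepsilon\alpha$ with $\varepsilon=\pm1$. Let $M^0\subset M$ be an open set, with complement of codimension at least $2$, on which $\iota$ is an automorphism. Each fiber of $\Theta\to M'$ is either $M$ or a member of $|H|$. Hence $\jmath=\iota\times\mathrm{id}$ preserves $\Theta\cap(M^0\times M')$. Moreover $\jmath^*\omega_+=\varepsilon\omega_\varepsilon$. By Proposition~\ref{fib} there is a rational map $\psi\colon M_\varepsilon\dashrightarrow\ov M(v+w)$ such that
\begin{equation}\label{psi}
p_+\circ\jmath=\psi\circ p_\varepsilon .
\end{equation}
It is defined outside codimension $2$, and $p_\varepsilon$ is smooth. So both sides of \eqref{psi} are compositions of morphisms on an open set $\Theta'\subset\Theta^0$, obtained from $\Theta\cap(M^0\times M')$ by removing a subset of codimension at least $3$ in $M^0\times M'$.

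We may pretend that there are universal families $\cE$ and $\cF$ on $M$ and $M'$. In general one pulls the following computation back to Brauer--Severi varieties over $M$ and $M'$ which carry such families; this is injective on rational cohomology. The families extend $\theta_v$ and $\theta_w$ to $\wt\Lambda_\QQ$. Let $\cL$ be the line bundle on $\Theta^0$ with fibers $\Ext^1(F,E)$. The line bundles with fibers $\Hom(F,E)$ and $\Ext^1(E,F)$ are $\cL(-\Theta)$ and $\cL^{-1}$. The universal extensions therefore give, for $y\in(v\pm w)^\perp$,
\begin{equation}\label{pull}
p_\pm^*\theta_{v\pm w}(y)=\theta_v(y)\pm\theta_w(y)+(y,w)\lambda_\pm ,
\end{equation}
where, up to sign, $\lambda_+=c_1(\cL)$ and $\lambda_-=c_1(\cL(-\Theta))$.

Removing a subset of codimension $3$ does not change $H^4$. So the Gysin map, followed by a K\"unneth projection, gives
\[
\gamma\colon H^2(\Theta';\QQ)\longrightarrow H^2(M;\QQ)\otimes H^2(M';\QQ).
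\]
For $\xi\in H^2(M)$ and $\eta\in H^2(M')$ we have $\gamma(\xi+\eta)=\xi\otimes H'+H\otimes\eta$, a tensor of rank at most $2$. On the other hand, away from the removed set $\cK[1]$ is the push-forward of $\cL$. So $\gamma(c_1(\cL))$ is the $H^2\otimes H^2$ component of $\Theta^2/2-\ch_2(\cK)$. By Grothendieck--Riemann--Roch, that component of $\ch_2(\cK)$ is $\pm\sum\theta_v(e_l)\otimes\theta_w(e^l)$, where $e_l$ and $e^l$ are dual bases of $\wt\Lambda$. This tensor has rank at least $22$. Hence $\gamma(\lambda_\pm)$ has rank greater than $2$.

Now let $x\in\langle v,w\rangle^\perp$, and write $\psi^*\theta_{v+w}(x)=\theta_{v+\varepsilon w}(y)$. Equations \eqref{psi} and \eqref{pull} give, on $\Theta'$,
\[
\iota^*\theta_v(x)+\theta_w(x)=\theta_v(y)+\varepsilon\theta_w(y)+(y,w)\lambda_\varepsilon .
\]
Applying $\gamma$ and comparing ranks, we find $(y,w)=0$. Hence $y\in\langle v,w\rangle^\perp$ and
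\[
\big(\iota^*\theta_v(x)-\theta_v(y)\big)\otimes H'+H\otimes\theta_w(x-\varepsilon y)=0 .
\]
The class in the first bracket is orthogonal to $H$, so both terms vanish. Thus $y=\varepsilon x$, and $\iota^*=\varepsilon$ on $H^\perp$. Since $\iota\ne\mathrm{id}$, we have $\varepsilon=-1$ by (F3). \qed

\section{Proof of Theorem~\ref{main}}

We need a lemma on Hilbert schemes. Write $H^2(S^{[n]};\ZZ)=H^2(S;\ZZ)\oplus\ZZ\delta$, where $2\delta$ is the exceptional divisor. Recall from \cite{EGL} that $H^0(S^{[n]},L-\delta)=\wedge^nH^0(S,L)$. The map $\varphi_{L-\delta}$ sends a subscheme imposing independent conditions on $|L|$ to its linear span.

\begin{lmm}\label{hilb}
Let $L$ be ample and globally generated on a $K3$ surface $S$, with $L^2\ge2n$. Then $|L-\delta|$ has no fixed divisor. If $L$ is very ample and $L^2\ge2n+2$, then $\varphi_{L-\delta}$ is birational onto its image.
\end{lmm}

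\begin{proof}
The map $S\to\PP^g$ defined by $L$ is finite, and $g=L^2/2+1\ge n+1$. The span of $n-1$ general points $x_1,\dots,x_{n-1}$ lies in a general linear space of codimension $2$. So its inverse image in $S$ is finite and reduced. Hence adding a tangent direction at $x_1$, or any point outside a finite set, gives independent conditions. Every prime divisor of $S^{[n]}$ contains such a subscheme, which proves the first claim. If $L$ is very ample and $n\le g-2$, the general position theorem shows that the span of $n$ general points contains no other point of $S$.
\end{proof}

\subsection{The four items are hyperelliptic}\label{suff}

\emph{Item (4).} Divide $F$ to make it primitive, and reflect it into the closed movable cone. This keeps $(H,F)$ positive and does not increase it. Then $F$ defines a Lagrangian fibration on a birational model of $X$ \cite{MaL,Mt}. By \cite{Wi} the restriction of $H$ to a smooth fiber is a multiple of a principal polarization. The multiple is $(H,F)$, because $H^nF^n=n!\,(H,F)^n$.

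A line bundle on an abelian variety whose class is once or twice a principal polarization is a translate of the corresponding power of a symmetric theta bundle. Hence there is an involution $z\mapsto c-z$ preserving all members of its linear system. It is unique, since no non-trivial translation has this property. By uniqueness it is defined over the generic point of the base. It therefore gives a birational involution $\iota$ of $X$ with $\varphi_H\circ\iota=\varphi_H$.

\medskip
\emph{Items (1), (2), (3).} Let $H$ be as in Item (1) or (3). Then $\tau_H$ is a monodromy operator. We show that $\iota_H$ acts trivially on $|H|$, and also on $|2H|$ if $q(H)=2$. By Corollary~\ref{const} one pair of each type suffices. If $q(H)=2$ and the divisibility is $2$, then $(v+H)/2\in\wt\Lambda$ has square $n/2$, so $4\mid n$.

Let $S$ have $\Pic S=\ZZ B$ with $B$ ample, and take $H=L-\delta$ on $S^{[n]}$ as in the table. The last two columns describe a generator $t$ of $H^\perp\cap\NS$.
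\[
\begin{array}{c|c|c|c|c|c}
q(H)&\text{divisibility}&L&B^2&t&q(t)\\ \hline
2&1&B&2n&(n-1)B-n\delta&-2n(n-1)\\
2&2&2B&n/2&(n-1)B-\frac n2\delta&-n(n-1)/2\\
4\ (n=3)&2&2B&2&B-\delta&-2
\end{array}
\]
By Lemma~\ref{hilb}, $H$ is movable, hence nef on a birational model.

We claim that $\Bir(S^{[n]},H)=\{\mathrm{id},\iota_H\}$. The transcendental lattice has odd rank, so an element of $G$ acts on it by a sign. It also acts by a sign on $t$. Thus $|G|\le4$, with equality only if the reflection in $t$ is a monodromy operator. By (F2) this can happen only in the second row with $n=4$, or in the third row. In these two cases $S$ is a double plane, and $t$ is the class of the divisor where three of the points have collinear images. So $W\ne1$, and the claim follows from (F3).

It now suffices to find one involution acting trivially on the relevant linear system; it preserves $H$ because $|H|$ has no fixed divisor. In the third row the covering involution of $S$ does this, since it acts trivially on $H^0(2B)$.

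In the first two rows $L^2=2n$. A general $Z\in S^{[n]}$ lies on a pencil in $|L|$, whose base locus is $Z+\rho(Z)$. This defines the involution $\rho$ of \cite{OGinv}. Let $C\in|L|$ be general. It has genus $n+1$, and $C^{(n)}\subset S^{[n]}$ maps birationally onto the theta divisor $\Theta_C\subset\Pic^nC$, on which $\rho$ acts by $A\mapsto K_C-A$. Moreover
\[
H|_{C^{(n)}}=\det K_C^{[n]}=K_{C^{(n)}} .
\]
As $\Theta_C$ is normal, sections of $2H$ restrict to sections of $2K_{\Theta_C}=\cO_{\Theta_C}(2\Theta_C)$. These lift to $\Pic^nC$ because $H^1(\cO(\Theta_C))=0$, and all sections of $\cO(2\Theta_C)$ are even. The varieties $C^{(n)}$ cover a dense subset of $S^{[n]}$. Hence ratios of sections of $2H$ are $\rho$-invariant, and so are ratios of sections of $H$.

\subsection{There are no others}

Let $H$ be hyperelliptic, with involution $\iota$, and suppose that Item (4) fails. By \cite{Ri}, if $|H|$ has a fixed divisor then $(H,F)=1$ for an isotropic $F\in\NS(X)$. So $|H|$ has no fixed divisor. Hence $\iota\in\Bir(X,H)$, and $\iota$ acts trivially on $|H|$. Let $\varepsilon=\pm1$ be its action on $H^{2,0}(X)$.

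\medskip
\emph{Step 1: we may assume that $X$ has Picard number $21$ and $W=1$.}
The finite group $W$ acts simply transitively on its chambers. So there is $\tau\in r^{-1}(\iota)$ which sends positive roots to positive roots if $\varepsilon=1$, and to negative roots if $\varepsilon=-1$. Then $\tau^2\in W$ preserves a chamber, so $\tau^2=1$. No root $e$ of $W$ satisfies $\tau e=-\varepsilon e$. Hence no root is orthogonal to the $\varepsilon$-eigenlattice of $\tau$ in $H^\perp$.

The fixed locus of $\tau$ in $\Def(X,H)$ is an open subset of the period domain of this eigenlattice. Points of Picard number $21$ are dense in it. Roots orthogonal to $H$, and isotropic classes $F$ with $(H,F)\in\{1,2\}$, define a locally finite set of hyperplanes. Those passing through $0$ come from roots of $W$, and they do not contain the fixed locus. Choose a fixed point $t$ near $0$, of Picard number $21$, off all these hyperplanes. By Lemma~\ref{deform}, $H_t$ is hyperelliptic. It still fails Item (4), and $W(X_t,H_t)=1$. Items (1)--(3) are deformation invariant, so we may replace $X$ by $X_t$.

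\medskip
\emph{Step 2: there is a small class.}
We apply Lemma~\ref{small}. In case (i) there is nothing to prove.

In case (ii), $a$ and $v$ span a hyperbolic plane. Its orthogonal complement is Hodge isometric to $H^2(S;\ZZ)$ for a $K3$ surface $S$. This gives a Hodge isometry $\Lambda\cong H^2(S;\ZZ)\oplus\ZZ\delta$ with $(a,\delta)=\pm1$. Changing signs on the summands and applying the Weyl group of $S$, we may assume $H=L-\delta$ with $L$ nef. We have $L^2=q(H)+2n-2\ge 2n$, and the isometry is a parallel transport operator by (F2). Since $W=1$, $L$ is ample. Since Item (4) fails, $S$ has no isotropic class of $L$-degree $1$ or $2$.

By \cite{SD}, either $L=2B$ with $B^2=2$, and we are in case (iii), or $L$ is very ample. If $L$ is very ample then $L-\delta$ is movable by Lemma~\ref{hilb}. By (F3), $(X,H)$ is birational to $(S^{[n]},L-\delta)$. As $\varphi_H$ is not birational, the same lemma gives $q(H)=2$.

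In case (iii) we only have to exclude $(n,q(H))=(2,6)$. Here $(X,H)$ has the type of the variety of lines on a cubic $4$-fold \cite{BD}. Its period is not on the divisor of discriminant $6$, because $H^\perp$ contains no algebraic $(-2)$-class. It is not on the divisor of discriminant $2$ either: there $H^\perp$ contains an algebraic class $e$ with $q(e)=-6$ such that $F=(H+e)/3$ is integral, and then $q(F)=0$, $(H,F)=2$. By \cite{La,Lo} the period is that of a smooth cubic. So $(X,H)$ is birational to its variety of lines with the Pl\"ucker polarization. Then $\varphi_H$ is birational, a contradiction.

\medskip
\emph{Step 3: there is no small class.}
By Theorem~\ref{key} we have $\iota^*=\tau_H$, hence $\iota=\iota_H$. Write $H=kH_0$ with $H_0$ primitive. By (F2), $\tau_H$ extends to $\wt\Lambda$, sending $v$ to $\pm v$.

If the sign is $-$, the reflection in $H_0$ is integral on the unimodular lattice $\wt\Lambda$, so $q(H_0)=2$. If the sign is $+$, the saturation $P$ of $\langle v,H_0\rangle$ is the invariant lattice of an involution of $\wt\Lambda$. It is even, positive definite and $2$-elementary, so $P\cong\langle2\rangle^{\oplus2}$. In coordinates $v=(x,y)$ and $H_0=\pm(-y,x)$. Thus $q(H_0)=2m$ with $m=x^2+y^2=n-1$. Either $m\le 2$ or $m\ge5$, and for $m=2$ the class $H_0$ is as in Item (3).

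Since $H_0$ is effective, $\iota$ acts trivially on $|k'H_0|$ for all $k'\le k$. It therefore suffices to exclude the three cases in the table below.

The lattice $\langle v,H_0\rangle^\perp$ contains a hyperbolic plane $U$ \cite{Ni}. We choose a class $D_0\in\Lambda$ orthogonal to $U$ as indicated. In the last row it exists because $H_0/2\in P^\vee$, and the unimodular lattice $U^\perp\subset\wt\Lambda$ surjects onto $P^\vee$. Then we put $D=D_0+u$, where $u\in U$ is primitive and chosen so that $q(D)$ has the stated value.
\[
\begin{array}{c|c|c|c|c|c|c}
q(H_0)&H&D_0&q(D)&q(H-D)&t&q(t)\\ \hline
2&3H_0&2H_0&4&-2&u&-4\\
4&2H_0&H_0&0&0&u&-4\\
2m\ge10&H_0&(D_0,H_0)=m&0&0&2D-H_0&-2m
\end{array}
\]
The class $t$ is primitive and orthogonal to $H$. Its divisibility is $1$ in the first two rows and at most $2$ in the third. So the reflection in $t$ is not integral.

By (F4) and Corollary~\ref{const} we may pass to a pair of the same type with $\NS(X)_\QQ=\langle H,t\rangle$. For this pair $W=1$, so $\iota_H^*=\tau_H$, and no non-zero effective divisor is orthogonal to $H$. Both $D$ and $H-D$ have divisibility $1$ and positive degree. By (F1), $H-D$ is effective and $h^0(D)\ge n+1$. Ratios of sections of $D$ are therefore ratios of sections of $H$, and they are $\iota_H$-invariant. So the class of the moving part of $|D|$ is invariant: it equals $lH_0$ with $l\ge1$. The fixed part $D-lH_0$ is non-zero, hence
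\[
l\,q(H_0)<(D,H_0).
\]
This is impossible in the last two rows. In the first row it forces $l=1$. But then
\[
\binom{n+2}{2}=h^0(H_0)=h^0(D)\ge\binom{n+3}{3},
\]
which is false. \qed

\section{Embedded quotients}

To deduce Theorem~\ref{maina} we must treat polarizations of square $2$ in higher dimensions. The specialization to a symmetric power used below also appears in \cite[Section 6]{FMOS}.

\begin{prp}\label{noemb}
If $H$ is ample, $q(H)=2$ and (a) holds, then $n=2$.
\end{prp}

\begin{proof}
The involution in (a) is $\iota_H$, since $\varphi_H$ has degree $2$. Suppose that $H$ has divisibility $2$. By \cite[Section 1.1]{FMOS}, the lift of $\iota_H$ acting trivially on $H^0(H)$ acts by $-1$ on $H$ along one component of the fixed locus. That component lies in the base locus, contradicting (a). So the divisibility is $1$.

Put $m=h^0(H)=\binom{n+2}{2}$. The fixed locus $Z$ is smooth and Lagrangian, and it is non-empty by the holomorphic Lefschetz formula. Its conormal sheaf in $X/\iota$ is $\mathrm{Sym}^2T_Z$. The conormal bundle of $Z$ in $\PP^{m-1}$ surjects onto this bundle and has the same rank, so the two are isomorphic. Hence
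\[
m\,e^{-H}=1+\ch(\Omega_Z)+\ch(\mathrm{Sym}^2T_Z).
\]
Let $x_l$ be the Chern roots of $T_Z$, and put $s_1=\sum x_l$, $s_2=\sum x_l^2$. The terms of degree $1$ and $2$ give $ns_1=-mH$ and $(n+3)s_2+s_1^2=mH^2$. Thus
\begin{equation}\label{kappa}
s_2=-\kappa H^2,\qquad \kappa=\frac{m(m-n^2)}{n^2(n+3)} .
\end{equation}
By the holomorphic Lefschetz formula, the trace of $\iota$ on $H^0(kH)$ is
\[
\int_Ze^{kH}\prod_l\frac{x_l}{2\sinh x_l}
=\frac{\deg Z}{2^n\,n!}\Big(k^n+\frac{n(n-1)}6\,\kappa\,k^{n-2}+\cdots\Big).
\]

By Corollary~\ref{const} we may also compute this trace on $(S^{[n]},B)$, where $(S,B)$ is a double plane of Picard number $1$. There $|G|\le4$ and $W\ne1$, so $\iota_B$ is induced by the covering involution. We have $H^0(S^{[n]},kB)=\mathrm{Sym}^nH^0(S,kB)$. The space $H^0(S,kB)$ has dimension $k^2+2$, and the involution has trace $3k$ on it. So our trace is
\[
\frac1{n!}\sum_{g\in\mathfrak S_n}(3k)^{o(g)}(k^2+2)^{e(g)},
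\]
where $o(g)$ and $e(g)$ count the cycles of odd and even length. This polynomial has non-negative coefficients, so $\kappa\ge0$. By \eqref{kappa} this forces $n\le3$. For $n=3$ the polynomial is $6k^3+4k$, which gives $\kappa=2/3$, whereas \eqref{kappa} gives $\kappa=5/27$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maina}]
Apply Theorem~\ref{main}. In Item (1) we have $n=2$ by Proposition~\ref{noemb}, and \cite[Theorem 1.1]{OG} applies. The pairs in Item (3) are deformations of double EPW cubes, by \cite{IKKR} and (F4). In Item (4) use the fibration of Section~\ref{suff}. The restriction of $H$ to its general fiber is not principal, since otherwise $\varphi_H$ would contract the fiber. The fiberwise involution is the one in (a), because $\varphi_H$ has degree $2$.

It remains to give examples satisfying (a). For Items (1) and (2) take $H_A$ and $2H_A$ on a double EPW-sextic, noting that $h^0(2H_A)=21=h^0(\PP^5,\cO(2))$. For Item (3) take a general double EPW cube. A subsystem of $|H|$ embeds its quotient in $\mathrm{Gr}(3,6)$ \cite{IKKR}, and all of $|H|$ is invariant by Section~\ref{suff}.

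For Item (4) let $(S,B)$ be a double plane of Picard number $1$. Let $\pi\colon X\to|B|=\PP^2$ be the relative compactified Jacobian of degree $1$, with its duality involution $\iota$ and its relative theta divisor $T$. Put $F=\pi^*\cO(1)$ and $H=2T+kF$ with $k\gg0$. Then $H$ is ample and $(H,F)=2$; write $q(H)=2d$. All curves in $|B|$ are integral, so $H$ is globally generated on the fibers \cite{Es}. We get a finite birational map from $X/\iota$ onto a family of quartics $Y'$ in the $\PP^3$-bundle $\PP(\pi_*H)$.

Comparing linear terms in $\chi(H+lF)=\binom{d+2l+3}{2}$ shows that $\pi_*H$ has degree $2d-1$. Let $\xi$ be the tautological class, and write $[Y']=4\xi+bF$. Then
\[
12d=H^3F=2\big(4(2d-1)+b\big),
\]
so $b=4-2d$. Adjunction gives $K_{Y'}=(2d-1-3+b)F=0$. The canonical class of $X/\iota$ is numerically trivial as well, so the conductor divisor vanishes. Hence the hypersurface $Y'$ is normal and $X/\iota\cong Y'$. For $k\gg0$ the class $\xi$ is very ample, and (a) holds.
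\end{proof}

\end{document}
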